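\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[linesnumbered,ruled]{algorithm2e}
\usepackage{fullpage}
\usepackage{mathtools}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Sol}{\mathbf{Sol}}
\newcommand{\sd}{\mathbin{\triangle}}
\title{Optimal Non-uniformly Stable Sets\\ under Discrete Concave Utilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Non-uniform stability unifies super-stability and strong stability in the stable matching problem with ties. Kamiyama showed that the existence of a non-uniformly stable common independent set of two matroids can be decided in polynomial time. We prove that a solution of maximum weight can be found in strongly polynomial time. This remains true when the two ordered matroids are replaced by arbitrary M$^\natural$-concave (gross substitutes) utility functions, and even by functions satisfying only two ordinal exchange axioms. We also solve the existence problem in non-bipartite graphs with one call to matroid parity. Finally, we show that matroid parity cannot be avoided there, and that the bipartite problem is NP-hard without the second axiom.
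\end{abstract}

\section{Introduction}

In the stable matching problem of Gale and Shapley~\cite{GaleS62}, agents on two sides of a market rank their possible partners, and we look for a matching from which no pair wants to deviate. When the rankings contain ties, the meaning of a deviation has to be specified, and Irving~\cite{Irving94} distinguished weak stability, strong stability, and super-stability. A weakly stable matching is obtained by breaking the ties. Matchings of the other two kinds need not exist, but their existence can be decided in polynomial time~\cite{Irving94}, also when agents have capacities~\cite{ChenG10,IrvingMS00,KavithaMMP07,Scott05}.

Kamiyama~\cite{Kamiyama24} combined the latter two notions into non-uniform stability, in which each pair is told which of the two blocking rules it follows. Building on the matroid model of Fleiner~\cite{Fleiner03} and on the special cases in \cite{Kamiyama22,Kamiyama22b}, Kamiyama~\cite{Kamiyama26} then gave a polynomial-time algorithm that decides whether two matroids with weak orders have a non-uniformly stable common independent set. That theorem is our starting point. We extend it in three directions.

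The first direction is optimization. For strict preferences, a maximum-weight stable matching can be found by using rotations~\cite{IrvingLG87}, and there are polyhedral and algorithmic extensions to choice functions~\cite{FaenzaZ20,Fleiner03,Karzanov24}. With ties, the weighted one-to-one problem is solved by the results of Kunysz~\cite{Kunysz18} for strong stability, Hu and Garg~\cite{HuG21} for super-stability, and Kamiyama~\cite{Kamiyama24} for non-uniform stability. The algorithm in \cite{Kamiyama26} returns one solution and does not handle weights.

The second direction is the class of preferences. In an ordered matroid, the comparison of two elements does not depend on which other elements are held. This excludes, for example, a firm that values a group of workers by their best assignment to tasks. Such preferences are covered by M$^\natural$-concave functions, which are the gross substitutes valuations~\cite{FujishigeY03}. Stable matchings for these functions were studied in \cite{EguchiFT03,FujishigeT06,MurotaY15}. Indifferences in such models are the subject of recent work by Bando, Imamura, and Kawase~\cite{BandoIK25} and Kawase and Sato~\cite{KawaseS26}. Their solution concepts refine weak stability and always admit a solution.

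The third direction is non-bipartite graphs. Super-stable and strongly stable matchings in the roommates problem can be found in polynomial time~\cite{IrvingM02,Kunysz16,Scott05} (see also \cite{Kamiyama25}). Non-bipartite models with choice functions, and hence without ties, were treated in \cite{Fleiner10,Karzanov26}.

We work with utility functions satisfying ordinal concavity and size-restricted concavity in the sense of \cite{YokoteHKY23}, which we call \emph{admissible}. They include all M$^\natural$-concave functions and, in particular, the preferences in \cite{Kamiyama26}. Our results are as follows.
\begin{itemize}
\item
For two admissible functions, the existence of a non-uniformly stable set can be decided in polynomial time (Theorem~\ref{theorem:existence}).
\item
The family of all non-uniformly stable sets has a product decomposition over a distributive lattice (Theorem~\ref{theorem:structure}), and a member of maximum weight can be found in strongly polynomial time (Theorem~\ref{theorem:weighted}).
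\item
In a general graph, existence can be decided in polynomial time if the edges following the rule of strong stability form a bipartite subgraph, or if the preferences come from linearly represented matroids (Theorem~\ref{theorem:graph}). The first case includes super-stability in all graphs.
\item
Without size-restricted concavity, the bipartite problem is NP-hard. In general graphs with arbitrary matroids, exponentially many oracle calls are needed (Theorem~\ref{theorem:hard}).
\end{itemize}
To our knowledge, Theorems~\ref{theorem:weighted} and \ref{theorem:graph} are new already for strong stability under matroid constraints.

Our main tool is a three-valued version of the stable pairs of Fleiner~\cite{Fleiner03}. The algorithm keeps the outline of \cite{Kamiyama26}: elements are proposed, and they are deleted either because of a shortage or because of an element deleted earlier. However, we select the elements to delete in a different way, and we replace the arguments on circuits and critical subsets by a single exchange lemma (Lemma~\ref{lemma:exchange}). The same lemma yields the structure of the set of all solutions.

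\section{Preliminaries}

We write $X + e$ for $X \cup \{e\}$ and $X - e$ for $X \setminus \{e\}$. The symbol $\emptyset$ may stand in place of an element, with $X + \emptyset = X - \emptyset = X$. The symmetric difference is denoted by $\sd$. For a vector $w$, we put $w(X) \coloneqq \sum_{e \in X} w(e)$. Vectors are compared componentwise, and $\wedge$ and $\vee$ denote the componentwise minimum and maximum.

A \emph{utility function} on a finite set $U$ is a function $f \colon 2^U \to \mathbb{R} \cup \{-\infty\}$ such that $f(\emptyset)$ is finite. Algorithms access $f$ through a value oracle. We write $(X,Y) \trianglelefteq (X',Y')$ if
\begin{equation*}
f(X') > f(X), \quad \text{or} \quad f(Y') > f(Y), \quad \text{or} \quad
\big(f(X'),f(Y')\big) = \big(f(X),f(Y)\big).
\end{equation*}
In other words, if neither value increases, then neither value changes.

\begin{definition}
A utility function $f$ on $U$ is \emph{admissible} if the following hold for all $X,Y \subseteq U$ such that $f(X)$ and $f(Y)$ are finite.
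\begin{description}
\item[(O1)]
For every $e \in X \setminus Y$, some $g \in (Y \setminus X) \cup \{\emptyset\}$ satisfies $(X,Y) \trianglelefteq (X-e+g,\,Y+e-g)$.
\item[(O2)]
If $|X| > |Y|$, then some $e \in X \setminus Y$ satisfies $(X,Y) \trianglelefteq (X-e,\,Y+e)$.
\end{description}
\end{definition}

These axioms are called ordinal concavity and size-restricted concavity, respectively. The function $f$ is \emph{M$^\natural$-concave} if $g$ in (O1) can always be chosen so that $f(X) + f(Y) \le f(X-e+g) + f(Y+e-g)$. Every M$^\natural$-concave utility function is admissible~\cite{YokoteHKY23} (see also \cite[Section~2]{BandoIK25}).

\begin{definition}
Let $f$ be a utility function on $U$, let $I \subseteq U$, and let $e \in U \setminus I$. The element $e$ \emph{weakly blocks} $I$ on $f$ if $f(I+e-g) \ge f(I)$ for some $g \in I \cup \{\emptyset\}$. It \emph{strongly blocks} $I$ on $f$ if this inequality is strict for some such $g$.
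\end{definition}

Up to the end of Section~\ref{section:weighted}, an instance consists of a set $E$ of $n$ elements, a partition of $E$ into possibly empty sets $E_1$ and $E_2$, and admissible functions $f_D$ and $f_H$ on $E$.

\begin{definition} \label{definition:stable}
A set $I \subseteq E$ is \emph{individually rational} if $f_S(I) \ge f_S(Y)$ for all $Y \subseteq I$ and $S \in \{D,H\}$. An element $e \in E \setminus I$ \emph{blocks} $I$ if it weakly blocks $I$ on both $f_D$ and $f_H$ and, in the case $e \in E_2$, strongly blocks $I$ on at least one of them. An individually rational set that no element blocks is \emph{non-uniformly stable}.
\end{definition}

The cases $E_1 = E$ and $E_2 = E$ are super-stability and strong stability, respectively.

The model of \cite{Kamiyama26} is obtained as follows. Given a matroid $\M$ on $U$ and a weak order $\succsim$ on $U$, put $p(e) \coloneqq |\{g \in U \mid e \succsim g\}| \ge 1$ and
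\begin{equation} \label{eq:matroid}
f(X) \coloneqq
\begin{cases}
p(X) & \text{if $X$ is independent in $\M$},\\
-\infty & \text{otherwise}.
\end{cases}
\end{equation}
This function is M$^\natural$-concave (see, e.g., \cite{Murota16}). If $f_D$ and $f_H$ have this form, then the individually rational sets are the common independent sets. An element $e$ weakly (resp.\ strongly) blocks an independent set $I$ on $f$ exactly when $I+e$ is independent, or $I+e-g$ is independent for some $g \in I$ with $e \succsim g$ (resp.\ $e \succ g$). Hence Definition~\ref{definition:stable} agrees with the definition in \cite{Kamiyama26}.

\subsection{Basics of admissible functions}

In this subsection, $f$ is an admissible function on $U$. For $X \subseteq U$, let $\C_f(X)$ be the family of maximizers of $f$ among the subsets of $X$, and let $\Ch_f(X)$ be the union of these maximizers. All members of $\C_f(X)$ have finite value. We write $\C_S$ and $\Ch_S$ when $f = f_S$.

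\begin{lemma} \label{lemma:local}
Let $I \subseteq X \subseteq U$.
\begin{description}
\item[(i)]
$I \in \C_f(X)$ if and only if $I \in \C_f(I)$ and no element of $X \setminus I$ strongly blocks $I$ on $f$.
\item[(ii)]
If $I \in \C_f(X)$, then an element $e \in X \setminus I$ lies in $\Ch_f(X)$ if and only if it weakly blocks $I$ on $f$.
\end{description}
\end{lemma}
\begin{proof}
{\bf (i)}
Necessity is clear. For sufficiency, take $W \in \C_f(X)$ minimizing $|W \setminus I|$. Suppose that $e \in W \setminus I$, and apply (O1) to $W$, $I$, and $e$ to obtain $g$. We have $f(W-e+g) \le f(W)$ and $f(I+e-g) \le f(I)$, so both are equalities. Then $W-e+g$ contradicts the choice of $W$. Hence $W \subseteq I$, and $f(I) \ge f(W)$.

{\bf (ii)}
If $e \in W \in \C_f(X)$, then (O1) gives $f(I+e-g) = f(I)$ in the same way. Conversely, $f(I+e-g) \ge f(I)$ implies $I+e-g \in \C_f(X)$.
\end{proof}

The next lemma is used throughout the paper. Its parts (i) and (ii) sharpen the substitutability conditions of Sotomayor~\cite{Sotomayor99} and the law of aggregate demand, which are known for discrete concave functions~\cite{BandoIK25,FujishigeT06,MurotaY15}. What we need in addition is to know which elements stay untouched.

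\begin{lemma} \label{lemma:exchange}
Let $X \subseteq X' \subseteq U$, $Y \in \C_f(X)$, and $Y' \in \C_f(X')$. Let $R \subseteq U$ be disjoint from $\Ch_f(X')$.
\begin{description}
\item[(i)]
There is $W \in \C_f(X)$ with $W \cap R = Y \cap R$, $Y' \cap X \subseteq W$, and $|W| \le |Y'|$. In particular, $\Ch_f(X') \cap X \subseteq \Ch_f(X)$.
\item[(ii)]
There is $W' \in \C_f(X')$ with $W' \setminus X = Y' \setminus X$, $W' \cap X \subseteq Y$, and $|Y| \le |W'|$.
\item[(iii)]
$|Y \cap R| \le |Y' \setminus X|$. If equality holds, then
\begin{equation*}
(Y \cap R) \cup (Y' \cap X) \in \C_f(X), \qquad
(Y' \setminus X) \cup (Y \setminus R) \in \C_f(X').
\end{equation*}
\end{description}
\end{lemma}
\begin{proof}
Call a pair $(W,W') \in \C_f(X) \times \C_f(X')$ \emph{settled} if $W' \cap X \subseteq W$ and $|W| \le |W'|$.

\begin{claim} \label{claim:settled}
If $(W,W')$ is not settled, then there is a non-empty set $N \subseteq (W \sd W') \cap (X \setminus R)$ such that $W \sd N \in \C_f(X)$ and $W' \sd N \in \C_f(X')$.
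\end{claim}
\begin{proof}
If there is $e \in (W' \cap X) \setminus W$, apply (O1) to $W'$, $W$, and $e$ to obtain $g \in (W \setminus W') \cup \{\emptyset\}$, and put $N \coloneqq \{e\} + g$. Otherwise $|W| > |W'|$. Then (O2) gives $e \in W \setminus W'$, and we put $N \coloneqq \{e\}$. In both cases $N \subseteq X$. Thus $W \sd N \subseteq X$ and $W' \sd N \subseteq X'$, so neither value increases, and therefore neither changes. Every element of $N$ lies in $W'$ or in $W' \sd N$. Hence $N \subseteq \Ch_f(X')$ and $N \cap R = \emptyset$.
\end{proof}

For (i), choose $W \in \C_f(X)$ minimizing $|W \sd Y'|$ subject to $W \cap R = Y \cap R$. For (ii), choose $W' \in \C_f(X')$ minimizing $|Y \sd W'|$ subject to $W' \setminus X = Y' \setminus X$. By Claim~\ref{claim:settled}, the pairs $(W,Y')$ and $(Y,W')$ are settled, as required.

For (iii), note that $Y'$ and $W'$ are disjoint from $R$. Hence
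\begin{equation*}
W \supseteq (Y \cap R) \cup (Y' \cap X), \qquad
W' \subseteq (Y' \setminus X) \cup (Y \setminus R),
\end{equation*}
and both unions are disjoint. The first inclusion and $|W| \le |Y'|$ give $|Y \cap R| \le |Y' \setminus X|$. If equality holds, then the two right-hand sides have sizes $|Y'|$ and $|Y|$. Since $|W| \le |Y'|$ and $|W'| \ge |Y|$, both inclusions are equalities.
\end{proof}

\subsection{Direct sum of utility functions}

Let $f_1,\dots,f_k$ be utility functions on pairwise disjoint sets $U_1,\dots,U_k$. Their \emph{direct sum} is the function $f(X) \coloneqq \sum_i f_i(X \cap U_i)$. Clearly, $Y \in \C_f(X)$ if and only if $Y \cap U_i \in \C_{f_i}(X \cap U_i)$ for all $i$.

\begin{lemma} \label{lemma:sum}
If every $f_i$ satisfies {\rm (O1)} {\rm (}resp.\ {\rm (O2))}, then so does $f$. If $I \in \C_f(I)$, then an element $e \in U_i \setminus I$ weakly {\rm (}resp.\ strongly{\rm )} blocks $I$ on $f$ if and only if it weakly {\rm (}resp.\ strongly{\rm )} blocks $I \cap U_i$ on $f_i$.
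\end{lemma}
\begin{proof}
For (O1), exchange within the part containing $e$. For (O2), exchange within a part where $X$ has more elements than $Y$. For the last statement, if $g \in I \setminus U_i$, then $I \in \C_f(I)$ implies $f(I+e-g) \le f(I+e)$. So such an element $g$ can be replaced by $\emptyset$.
\end{proof}

\subsection{Generalized matroids}

A non-empty family $\G \subseteq 2^U$ is a \emph{g-matroid} if, for all $X,Y \in \G$ and $e \in X \setminus Y$, there is $g \in (Y \setminus X) \cup \{\emptyset\}$ with $X-e+g \in \G$ and $Y+e-g \in \G$. It is immediate that the complements of the members of a g-matroid form a g-matroid. By (O1), $\C_f(X)$ is a g-matroid for every admissible function $f$ (see also \cite{BandoIK25}).

\begin{lemma}[{Tardos~\cite{Tardos85}; see also \cite{Murota16}}] \label{lemma:lift}
Let $\G$ be a g-matroid on $U$, and let $P$ be a set of $|U|$ new elements. Then $\{B \subseteq U \cup P \mid B \cap U \in \G,\ |B| = |U|\}$ is the base family of a matroid.
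\end{lemma}

We say that $\G$ is \emph{given} if we have a membership test and one member. In this case we can test whether a set $X$ is independent in the matroid of Lemma~\ref{lemma:lift}. Start with a base $B$ and, as long as possible, replace it by a base $B+e-g$ with $e \in X \setminus B$ and $g \in B \setminus X$. The final base contains $X$ if and only if $X$ is independent.

\section{Algorithm}

For a vector $z \in \{0,1,2\}^E$, we put
\begin{equation*}
A_z \coloneqq \{e \in E \mid z(e) \le 1\}, \quad
B_z \coloneqq \{e \in E \mid z(e) \ge 1\}, \quad
T_z \coloneqq A_z \cap B_z,
\end{equation*}
and
\begin{equation*}
\Sol(z) \coloneqq \{I \in \C_D(A_z) \cap \C_H(B_z) \mid T_z \cap E_1 \subseteq I\}.
\end{equation*}
One may think of $A_z$ and $B_z$ as the sets available to $D$ and $H$. Every member of $\Sol(z)$ is a subset of $T_z$.

\begin{definition}
A vector $z \in \{0,1,2\}^E$ is a \emph{certificate} if $\Ch_D(A_z) \subseteq B_z$, $\Ch_H(B_z) \subseteq A_z$, and $\Sol(z) \neq \emptyset$. The set of certificates is denoted by $\LL$.
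\end{definition}

These notions are unchanged if we interchange $D$ and $H$ and replace $z$ by $2-z$, which interchanges $A_z$ and $B_z$. We call this operation \emph{switching sides}.

\begin{lemma} \label{lemma:certificate}
Let $z \in \{0,1,2\}^E$ and $I \subseteq E$. We have $z \in \LL$ and $I \in \Sol(z)$ if and only if $I$ is individually rational, $I \subseteq T_z$, and every $e \in E \setminus I$ satisfies the following.
\begin{description}
\item[(L0)] If $z(e) = 0$, then $e$ does not weakly block $I$ on $f_D$.
\item[(L1)] If $z(e) = 1$, then $e \in E_2$, and $e$ strongly blocks $I$ on neither $f_D$ nor $f_H$.
\item[(L2)] If $z(e) = 2$, then $e$ does not weakly block $I$ on $f_H$.
\end{description}
Consequently, the family of non-uniformly stable sets is $\bigcup_{z \in \LL} \Sol(z)$.
\end{lemma}
\begin{proof}
Both sides of the equivalence imply that $I$ is individually rational and $I \subseteq T_z$, so assume this. By Lemma~\ref{lemma:local}, the conditions $I \in \C_D(A_z)$ and $\Ch_D(A_z) \subseteq B_z$ hold together if and only if (L0) holds for all $e$ and no element of $T_z \setminus I$ strongly blocks $I$ on $f_D$. Switching sides gives the corresponding statement for $H$. The condition $T_z \cap E_1 \subseteq I$ says that $T_z \setminus I \subseteq E_2$. This proves the equivalence.

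An element $e \in E \setminus I$ fails to block $I$ exactly when the conclusion of at least one of (L0), (L1), and (L2) holds. This gives the last statement.
\end{proof}

\subsection{Subroutines}

\begin{lemma} \label{lemma:compute}
For an admissible function $f$ and a set $X$, we can compute a member of $\C_f(X)$ and the set $\Ch_f(X)$ in polynomial time. In particular, the g-matroid $\C_f(X)$ is given.
\end{lemma}
\begin{proof}
Add the elements of $X$ one at a time. If $Y \in \C_f(X_0)$ and $e \notin X_0$, then Lemma~\ref{lemma:exchange}(ii) shows that $\C_f(X_0+e)$ contains a subset of $Y+e$ of size at least $|Y|$. There are $|Y|+2$ such subsets, and we keep a best one. Once a member of $\C_f(X)$ is known, membership is tested by comparing values, and $\Ch_f(X)$ is obtained from Lemma~\ref{lemma:local}(ii).
\end{proof}

The next lemma is a routine reduction to weighted matroid intersection (see \cite{IwamasaT22} for related problems).

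\begin{lemma} \label{lemma:pair}
Let g-matroids $\G,\G'$ on $E$ and vectors $\alpha,\beta,\gamma \in \mathbb{Q}^E$ with $\gamma \ge 0$ be given. A pair $(Y,Y') \in \G \times \G'$ minimizing $\alpha(Y) + \beta(Y') + \gamma(Y \setminus Y')$ can be found in strongly polynomial time, by one weighted matroid intersection on $5n$ elements.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lemma:lift} to $\G$, and add a parallel copy $e^+$ of each $e \in E$. Apply Lemma~\ref{lemma:lift} also to $\{E \setminus Y' \mid Y' \in \G'\}$, using a disjoint ground set in which $e$ is called $e^-$. Let $\M_1$ be the direct sum of these two matroids; it has rank $2n$. Let $\M_2$ be the partition matroid whose circuits are the sets $\{e,e^-\}$. Give $e$, $e^+$, and $e^-$ the costs $\alpha(e)$, $\alpha(e)+\gamma(e)$, and $-\beta(e)$, and give the other elements cost $0$.

A common independent set $B$ of size $2n$ determines a pair in $\G \times \G'$, namely $Y = \{e \mid e \in B \text{ or } e^+ \in B\}$ and $Y' = \{e \mid e^- \notin B\}$. Every pair arises in this way. For a fixed pair, $e^+$ must be used if $e \in Y \setminus Y'$, while either $e$ or $e^+$ may be used if $e \in Y \cap Y'$. So the least cost for this pair is $\alpha(Y) + \beta(Y') + \gamma(Y \setminus Y') - \beta(E)$. A minimum-cost common independent set of a prescribed size can be found in strongly polynomial time~\cite{Frank81}.
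\end{proof}

Since $|Y \sd Y'| = 2|Y \setminus Y'| + |Y'| - |Y|$, Lemma~\ref{lemma:pair} also finds a member of $\G \cap \G'$ if there is one.

\subsection{Main algorithm}

Algorithm~\ref{alg:main} takes a vector $z_0$ and searches for the least certificate above it. For the existence problem, $z_0 = 0$ is enough. Other starting vectors are used in Section~\ref{section:weighted}.

\begin{algorithm}[ht]
\KwIn{a vector $z_0 \in \{0,1,2\}^E$}
Set $z \coloneqq z_0$.\\
\While{true}
{
  Set $A \coloneqq A_z$, $B \coloneqq B_z$, and $F \coloneqq T_z \cap E_1$.\\
  \eIf{$\Ch_D(A) \not\subseteq B$}
  {
    Set $z(e) \coloneqq 1$ for all $e \in \Ch_D(A) \setminus B$.\label{step:propose}
  }
  {
    Find $(Y_D,Y_H) \in \C_D(A) \times \C_H(B)$ minimizing $|(Y_D \cup F) \setminus Y_H|$ and, subject to this, minimizing $|Y_H| - |Y_D|$.\label{step:pair}\\
    Set $Z \coloneqq (Y_D \cup F) \setminus Y_H$.\\
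    \uIf{$Z \neq \emptyset$}
    {
      Set $z(e) \coloneqq 2$ for all $e \in Z$.\label{step:shortage}
    }
    \uElseIf{$Y_D \neq Y_H$}
    {
      Return {\bf No}.\label{step:no1}
    }
    \uElseIf{$\Ch_H(B) \subseteq A$}
    {
      Return $(z,Y_H)$.\label{step:yes}
    }
    \Else
    {
      Choose $b \in \Ch_H(B) \setminus A$ and $g \in Y_H \cup \{\emptyset\}$ with $Y_H + b - g \in \C_H(B)$.\label{step:choose}\\
      If $g = \emptyset$, return {\bf No}. Otherwise, set $z(g) \coloneqq 2$.\label{step:last}
    }
  }
}
\caption{Least certificate above $z_0$}
\label{alg:main}
\end{algorithm}

\begin{lemma} \label{lemma:time}
Algorithm~\ref{alg:main} is well defined. It stops after at most $2n+1$ iterations, each of which takes polynomial time and uses at most one weighted matroid intersection.
\end{lemma}
\begin{proof}
Step~\ref{step:pair} amounts to minimizing
\begin{equation*}
(2n+1)\big(|F| - |F \cap Y_H| + |(Y_D \setminus Y_H) \setminus F|\big) + |Y_H| - |Y_D|,
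\end{equation*}
so Lemmas~\ref{lemma:compute} and \ref{lemma:pair} apply. In Step~\ref{step:choose}, we have $Y_H = Y_D \subseteq A$. Hence $b \notin Y_H$, and $g$ exists by Lemma~\ref{lemma:local}(ii).

The entries changed in Step~\ref{step:propose} were $0$. In the other branch, $Y_D \subseteq \Ch_D(A) \subseteq T_z$, so the entries changed in Steps~\ref{step:shortage} and \ref{step:last} were $1$. Thus every iteration except the last increases $z(E)$, which is at most $2n$.
\end{proof}

\begin{lemma} \label{lemma:key}
Let $y$ be a certificate. If $z \le y$ at the beginning of an iteration, then this iteration does not return {\bf No}, and $z \le y$ holds at its end.
\end{lemma}

The proof of Lemma~\ref{lemma:key} is postponed to Section~\ref{section:key}.

\section{Correctness}

\begin{lemma} \label{lemma:least}
If no certificate $y$ satisfies $y \ge z_0$, then Algorithm~\ref{alg:main} returns {\bf No}. Otherwise, there is a least such certificate $z$, and the algorithm returns $z$ and a member of $\Sol(z)$.
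\end{lemma}
\begin{proof}
When Step~\ref{step:yes} is reached, we have $\Ch_D(A) \subseteq B$, $\Ch_H(B) \subseteq A$, and $F \subseteq Y_H = Y_D$. So $z$ is a certificate, $z \ge z_0$, and $Y_H \in \Sol(z)$. Together with Lemma~\ref{lemma:time}, this proves the first statement. If $y \ge z_0$ is any certificate, then Lemma~\ref{lemma:key} shows that the algorithm reaches Step~\ref{step:yes} with $z \le y$.
\end{proof}

We obtain our first result. Its special case \eqref{eq:matroid} is the main theorem of \cite{Kamiyama26}.

\begin{theorem} \label{theorem:existence}
For admissible functions $f_D$ and $f_H$, we can find a non-uniformly stable set, or conclude that there is none, in polynomial time.
\end{theorem}
\begin{proof}
Run Algorithm~\ref{alg:main} with $z_0 = 0$, and use Lemmas~\ref{lemma:certificate}, \ref{lemma:time}, and \ref{lemma:least}.
\end{proof}

\section{Proof of Lemma~\ref{lemma:key}} \label{section:key}

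We use the notation of the iteration under consideration. Fix $J \in \Sol(y)$, and put $Q \coloneqq E \setminus A_y = \{e \mid y(e) = 2\}$. Since $z \le y$, we have $A_y \subseteq A$ and $B \subseteq B_y$.

Suppose first that Step~\ref{step:propose} is executed, and let $e \in \Ch_D(A)$. If $e \in A_y$, then Lemma~\ref{lemma:exchange}(i) gives $e \in \Ch_D(A_y) \subseteq B_y$. If $e \notin A_y$, then $y(e) = 2$. In either case $y(e) \ge 1$, as required.

From now on, assume that $\Ch_D(A) \subseteq B$. We apply Lemma~\ref{lemma:exchange} twice, with
\begin{equation*}
(X,X',Y,Y',R) =
\begin{cases}
(A_y,\ A,\ J,\ Y_D,\ E \setminus B) & \text{for } f_D,\\
(B,\ B_y,\ Y_H,\ J,\ Q) & \text{for } f_H.
\end{cases}
\end{equation*}
The hypothesis on $R$ holds by our assumption for $f_D$, and by $\Ch_H(B_y) \subseteq A_y$ for $f_H$.

\begin{claim} \label{claim:Z}
$Z \subseteq Q$.
\end{claim}
\begin{proof}
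Part (ii) for $f_D$ and part (i) for $f_H$ give $W_D \in \C_D(A)$ and $W_H \in \C_H(B)$ with
\begin{equation*}
W_D \cap Q = Y_D \cap Q, \qquad W_H \cap Q = Y_H \cap Q, \qquad
W_D \setminus Q \subseteq J \cap B \subseteq W_H.
\end{equation*}
Here we used $W_D \subseteq \Ch_D(A) \subseteq B$. Every $e \in F \setminus Q$ satisfies $1 = z(e) \le y(e) \le 1$ and lies in $E_1$. Hence $F \setminus Q \subseteq J \cap B \subseteq W_H$. It follows that $(W_D \cup F) \setminus W_H = Z \cap Q$. By the choice of $(Y_D,Y_H)$, we get $|Z| \le |Z \cap Q|$.
\end{proof}

Claim~\ref{claim:Z} settles Step~\ref{step:shortage}. So assume that $Z = \emptyset$, i.e., $Y_D \cup F \subseteq Y_H$. Part (iii) for $f_D$ and for $f_H$ gives
\begin{equation} \label{eq:tight}
|J \setminus B| \le |Y_D \cap Q| \le |Y_H \cap Q| \le |J \setminus B|.
\end{equation}
Thus equality holds throughout, and $Y_D \cap Q = Y_H \cap Q$. By the equality case of part (iii), the set
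\begin{equation*}
I \coloneqq (Y_H \cap Q) \cup (J \cap B)
\end{equation*}
belongs to both $\C_D(A)$ and $\C_H(B)$. It contains $F$, because $F \subseteq Y_H$ and $F \setminus Q \subseteq J \cap B$. Comparing $(Y_D,Y_H)$ with $(I,I)$ in Step~\ref{step:pair}, we obtain $|Y_H| \le |Y_D|$. Hence $Y_D = Y_H$, and Step~\ref{step:no1} is not executed.

It remains to consider Step~\ref{step:last}. Since $b \notin A$, we have $b \in Q$. Part (iii) for $f_H$, with $Y_H+b-g$ in place of $Y_H$, and \eqref{eq:tight} give
\begin{equation*}
|(Y_H+b-g) \cap Q| \le |J \setminus B| = |Y_H \cap Q|.
\end{equation*}
As $b \in Q \setminus Y_H$, this forces $g$ to be an element of $Q$. So {\bf No} is not returned, and $y(g) = 2$. This proves Lemma~\ref{lemma:key}.

\section{Maximum-Weight Solutions} \label{section:weighted}

In this section, we assume that $\LL \neq \emptyset$, which can be tested by Theorem~\ref{theorem:existence}.

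\subsection{Structure of the solutions}

Lattice structures are known in the one-to-one case with ties~\cite{Kamiyama24,KunyszPG16} and for choice functions without ties~\cite{Fleiner03,MurotaY15}. For optimization, we also need to know how the solutions of different certificates can be combined.

\begin{lemma} \label{lemma:lattice}
Let $y,z \in \LL$, $I \in \Sol(y)$, and $J \in \Sol(z)$.
\begin{description}
\item[(i)] $y \wedge z \in \LL$ and $(I \cap B_z) \cup (J \setminus A_y) \in \Sol(y \wedge z)$.
\item[(ii)] $y \vee z \in \LL$ and $(I \cap A_z) \cup (J \setminus B_y) \in \Sol(y \vee z)$.
\item[(iii)] $(I \setminus T_z) \cup (J \cap T_y) \in \Sol(y)$.
\end{description}
\end{lemma}
\begin{proof}
{\bf (i)}
Put $m \coloneqq y \wedge z$ and $M \coloneqq (I \cap B_z) \cup (J \setminus A_y)$. Then $A_m = A_y \cup A_z$ and $B_m = B_y \cap B_z$. If $y(e) = 0$, then $e \in A_y \setminus \Ch_D(A_y)$, and so $e \notin \Ch_D(A_m)$ by Lemma~\ref{lemma:exchange}(i). The same holds if $z(e) = 0$. Hence $\Ch_D(A_m) \subseteq B_m$.

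\begin{claim} \label{claim:D}
$|I \setminus B_z| = |J \setminus A_y|$ and $M \in \C_D(A_m)$.
\end{claim}
\begin{proof}
Lemma~\ref{lemma:exchange}(ii), applied to $A_z \subseteq A_m$ and $J \in \C_D(A_z)$, gives $W \in \C_D(A_m)$ with $W \cap A_z \subseteq J$. Since $W \subseteq A_y \cup A_z$, we get $W \setminus A_y \subseteq J \setminus A_y$. Lemma~\ref{lemma:exchange}(iii) with $(X,X',Y,Y',R) = (A_y,A_m,I,W,E \setminus B_z)$ now yields
\begin{equation} \label{eq:count}
|I \setminus B_z| \le |W \setminus A_y| \le |J \setminus A_y|.
\end{equation}
The inequality between the outer terms holds in every instance and for every two certificates. Switching sides and interchanging $(y,I)$ with $(z,J)$ turns it into $|J \setminus A_y| \le |I \setminus B_z|$. So equality holds in \eqref{eq:count}, and $W \setminus A_y = J \setminus A_y$. The equality case of Lemma~\ref{lemma:exchange}(iii) gives $M \in \C_D(A_m)$.
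\end{proof}

\begin{claim} \label{claim:H}
$\Ch_H(B_m) \subseteq A_m$ and $M \in \C_H(B_m)$.
\end{claim}
\begin{proof}
Let $Y \in \C_H(B_m)$. Lemma~\ref{lemma:exchange}(i) with the tuple $(B_m,B_z,Y,J,E \setminus A_z)$ gives $W \in \C_H(B_m)$ such that $W \setminus A_z = Y \setminus A_z$ and $J \cap B_m \subseteq W$. On $J \setminus A_y$ we have $y = 2$ and $z = 1$, and on $Y \setminus A_m$ we have $y = z = 2$. Therefore these two sets are disjoint subsets of $W \setminus A_y$. Lemma~\ref{lemma:exchange}(iii) with the tuple $(B_m,B_y,W,I,E \setminus A_y)$ and Claim~\ref{claim:D} give
\begin{equation*}
|J \setminus A_y| + |Y \setminus A_m| \le |W \setminus A_y| \le |I \setminus B_m| = |I \setminus B_z| = |J \setminus A_y|.
\end{equation*}
Hence $Y \subseteq A_m$, which proves the first statement. Moreover, $W \setminus A_y = J \setminus A_y$, and the equality case gives $M = (W \setminus A_y) \cup (I \cap B_m) \in \C_H(B_m)$.
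\end{proof}

Finally, let $e \in T_m \cap E_1$. If $y(e) = 1$, then $e \in I \cap B_z$. Otherwise $y(e) = 2$ and $z(e) = 1$, so $e \in J \setminus A_y$. Thus $m \in \LL$ and $M \in \Sol(m)$.

{\bf (ii)}
This is (i) after switching sides.

{\bf (iii)}
By (i) with the two certificates interchanged, $M' \coloneqq (J \cap B_y) \cup (I \setminus A_z) \in \Sol(m)$. Apply (ii) to $(m,M')$ and $(y,I)$, in this order. Since $m \vee y = y$, the family $\Sol(y)$ contains
\begin{equation*}
(M' \cap A_y) \cup (I \setminus B_m) = (J \cap T_y) \cup (I \setminus A_z) \cup (I \setminus B_z) = (J \cap T_y) \cup (I \setminus T_z). \qedhere
\end{equation*}
\end{proof}

For $e \in E$, put $\LL(e) \coloneqq \{z \in \LL \mid z(e) = 1\}$. We partition the elements $e$ with $\LL(e) \neq \emptyset$ according to the set $\LL(e)$, and call the classes \emph{cells}. For every $z \in \LL$, the set $T_z$ is a union of cells. For a cell $K$, put
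\begin{equation*}
\F_K \coloneqq \{J \cap K \mid z \in \LL,\ K \subseteq T_z,\ J \in \Sol(z)\}.
\end{equation*}
The next theorem says that a certificate only determines which cells are in use. The choices inside these cells are independent of one another and of the certificate.

\begin{theorem} \label{theorem:structure}
The set $\LL$ is a sublattice of $\{0,1,2\}^E$, and for every $y \in \LL$,
\begin{equation*}
\Sol(y) = \{I \subseteq T_y \mid I \cap K \in \F_K \text{ for every cell } K \subseteq T_y\}.
\end{equation*}
\end{theorem}
\begin{proof}
The first statement is part of Lemma~\ref{lemma:lattice}, and the inclusion $\subseteq$ holds by definition. For the reverse inclusion, call $P \subseteq E$ a \emph{separator} if $(I \setminus P) \cup (I' \cap P) \in \Sol(y)$ for all $I,I' \in \Sol(y)$. The complement of a separator is a separator. So is the intersection of two separators $P$ and $P'$, because $I'' \coloneqq (I \setminus P') \cup (I' \cap P')$ satisfies
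\begin{equation*}
(I \setminus P) \cup (I'' \cap P) = \big(I \setminus (P \cap P')\big) \cup (I' \cap P \cap P').
\end{equation*}

For every $z \in \LL$, the set $T_z$ is a separator. Indeed, let $I,I' \in \Sol(y)$ and $J \in \Sol(z)$. Lemma~\ref{lemma:lattice}(iii) first gives $J' \coloneqq (J \setminus T_y) \cup (I' \cap T_z) \in \Sol(z)$, and then
\begin{equation*}
(I \setminus T_z) \cup (I' \cap T_z) = (I \setminus T_z) \cup (J' \cap T_y) \in \Sol(y).
\end{equation*}
Each cell is an intersection of sets $T_z$ and complements of such sets. Hence each cell is a separator.

Let $K \subseteq T_y$ be a cell, and let $J \cap K \in \F_K$, where $z \in \LL$, $K \subseteq T_z$, and $J \in \Sol(z)$. The member of $\Sol(y)$ in Lemma~\ref{lemma:lattice}(iii) meets $K$ in $J \cap K$. Since $K$ is a separator, the part in $K$ of any member of $\Sol(y)$ can be replaced by $J \cap K$. Doing this for one cell after another produces every set on the right-hand side.
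\end{proof}

\subsection{Optimization}

We encode $z \in \{0,1,2\}^E$ by Boolean variables $x_{e,i}$ ($e \in E$, $i \in \{1,2\}$), where $x_{e,i} = 1$ means $z(e) \ge i$.

\begin{lemma} \label{lemma:formula}
In polynomial time, we can construct a conjunction $\Phi$ of unit clauses and implications between two variables whose satisfying assignments are exactly the encodings of the certificates. The cells can also be computed in polynomial time.
\end{lemma}
\begin{proof}
Run Algorithm~\ref{alg:main} $2n+1$ times to find the least certificate $z^0$ and, for each pair $(e,i)$, the least certificate $z^{e,i}$ with $z^{e,i}(e) \ge i$, if it exists. Let $\Phi$ consist of
\begin{itemize}
\item $x_{e,2} \to x_{e,1}$ for every $e \in E$,
\item $x_{e,i}$ whenever $z^0(e) \ge i$, and $\neg x_{e,i}$ whenever $z^{e,i}$ does not exist,
\item $x_{e,i} \to x_{g,j}$ whenever $z^{e,i}$ exists and $z^{e,i}(g) \ge j$.
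\end{itemize}
Every certificate satisfies $\Phi$. Conversely, a satisfying assignment encodes a vector $z$ that is the join of $z^0$ and the certificates $z^{e,z(e)}$ with $z(e) \ge 1$. By Lemma~\ref{lemma:lattice}(ii), $z \in \LL$.

To compute the cells, it suffices to decide whether some certificate takes prescribed values at one or two elements. These are instances of 2-SAT.
\end{proof}

We can now prove our main result. As in \cite{IrvingLG87,Kunysz18}, its last step is a maximum closure problem.

\begin{theorem} \label{theorem:weighted}
For admissible functions $f_D,f_H$ and weights $w \in \mathbb{Q}^E$, we can find a non-uniformly stable set of maximum weight, or conclude that there is no non-uniformly stable set, in strongly polynomial time. The algorithm solves $O(n^2)$ weighted matroid intersection problems and one minimum cut problem.
\end{theorem}
\begin{proof}
After checking that $\LL \neq \emptyset$, compute $\Phi$ and the cells. For each cell $K$, fix $e_K \in K$ and consider $z \coloneqq z^{e_K,1}$. Since $\LL(e_K) \neq \emptyset$, this certificate exists and $z(e_K) = 1$, so $K \subseteq T_z$. Put $\Lambda \coloneqq 1 + \sum_{e \in E} |w(e)|$. By Lemma~\ref{lemma:pair}, we can minimize
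\begin{equation*}
\Lambda\big(|Y \sd Y'| + |(T_z \cap E_1) \setminus Y'|\big) - w(Y)
\end{equation*}
over $\C_D(A_z) \times \C_H(B_z)$. As $\Sol(z) \neq \emptyset$, this gives a maximum-weight member of $\Sol(z)$. By Theorem~\ref{theorem:structure}, its intersection $Y_K$ with $K$ has maximum weight in $\F_K$.

Now let $y$ be any certificate, with encoding $x$. By Theorem~\ref{theorem:structure} again, the union of the sets $Y_K$ with $K \subseteq T_y$ is a maximum-weight member of $\Sol(y)$. Its weight is
\begin{equation} \label{eq:linear}
\sum_{K} w(Y_K)\,(x_{e_K,1} - x_{e_K,2}),
\end{equation}
where the sum is over all cells. By Lemma~\ref{lemma:certificate}, it remains to maximize the linear function \eqref{eq:linear} subject to $\Phi$. After propagating the unit clauses, this asks for a maximum-weight vertex set with no outgoing arc in the digraph of implications. Such a set is found by one minimum cut computation~\cite{Picard76}. The number of matroid intersection problems follows from Lemma~\ref{lemma:time}.
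\end{proof}

\begin{corollary}
Theorem~\ref{theorem:weighted} remains true if some elements are required to be in the solution and others are forbidden. All non-uniformly stable sets can be listed with polynomial delay.
\end{corollary}
\begin{proof}
Add $\Lambda$ to the weights of the required elements, subtract $\Lambda$ from those of the forbidden elements, and check whether the optimum meets the requirements. To list all solutions, branch on the elements in a fixed order and discard every branch that contains no solution.
\end{proof}

\section{General Graphs}

Let $G = (V,E)$ be an undirected graph without loops, in which parallel edges are allowed, and let $E$ be partitioned into $E_1$ and $E_2$. For $I \subseteq E$ and $v \in V$, let $I(v)$ be the set of edges of $I$ incident to $v$. Each vertex $v$ has an admissible function $f_v$ on $E(v)$.

A set $I \subseteq E$ is individually rational if $I(v) \in \C_{f_v}(I(v))$ for all $v$. An edge $e \in E(v) \setminus I$ weakly (resp.\ strongly) blocks $I$ at $v$ if it weakly (resp.\ strongly) blocks $I(v)$ on $f_v$. Blocking edges and non-uniform stability are defined as in Definition~\ref{definition:stable}, with the two ends of the edge in place of $D$ and $H$. The earlier model is the case $|V| = 2$. Conversely, Lemma~\ref{lemma:sum} reduces every bipartite graph to that case.

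We pass to the bipartite double cover and then use 2-SAT. Both devices are familiar from the roommates problem~\cite{DeanM10,Feder92,Karzanov26,Kunysz16}. The additional fact needed here is Lemma~\ref{lemma:symmetric}.

For $I \subseteq E$, let $\widehat{I} \coloneqq \{(e,v) \mid v \in V,\ e \in I(v)\}$ be the set of half-edges of $I$. For $a \in \widehat{E}$, let $\overline{a}$ be the other half of the same edge, and put $\overline{X} \coloneqq \{\overline{a} \mid a \in X\}$ for $X \subseteq \widehat{E}$. The sets $\widehat{I}$ are exactly the sets $X$ with $X = \overline{X}$. Consider the instance on $\widehat{E} = \widehat{E}_1 \cup \widehat{E}_2$ with
\begin{equation*}
f_D(X) \coloneqq \sum_{v \in V} f_v(\{e \mid (e,v) \in X\}), \qquad f_H(X) \coloneqq f_D(\overline{X}).
\end{equation*}
These functions are admissible by Lemma~\ref{lemma:sum}. In this section, certificates and cells refer to this instance. A certificate $y$ is \emph{self-dual} if $y(a) + y(\overline{a}) = 2$ for all $a$. In this case $B_y = \overline{A_y}$ and $T_y = \overline{T_y}$, and
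\begin{equation} \label{eq:mirror}
X \in \C_D(A_y) \iff \overline{X} \in \C_H(B_y).
\end{equation}
In particular, $X \in \Sol(y)$ implies $\overline{X} \in \Sol(y)$.

\begin{lemma} \label{lemma:double}
A set $I \subseteq E$ is non-uniformly stable in $G$ if and only if $\widehat{I} \in \Sol(z)$ for some self-dual certificate $z$.
\end{lemma}
\begin{proof}
The set $I$ is individually rational if and only if $\widehat{I}$ is, so assume that both are. Let $e \in E \setminus I$ have ends $u$ and $v$. By Lemma~\ref{lemma:sum}, $(e,v)$ weakly (resp.\ strongly) blocks $\widehat{I}$ on $f_D$ exactly when $e$ does so at $v$, and on $f_H$ exactly when $e$ does so at $u$. Sufficiency therefore follows from Lemma~\ref{lemma:certificate}.

For necessity, consider each edge $e \notin I$ that fails to weakly block $I$ at some end. Choose one such end $v$, and give $(e,v)$ the value $0$ and the other half of $e$ the value $2$. Give all remaining half-edges the value $1$. The resulting vector satisfies the conditions of Lemma~\ref{lemma:certificate} for $\widehat{I}$, and it is self-dual.
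\end{proof}

\begin{lemma} \label{lemma:symmetric}
If $G$ has a non-uniformly stable set, then for \emph{every} self-dual certificate $y$ there is $I \subseteq E$ with $\widehat{I} \in \Sol(y)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lemma:double}, there are a self-dual certificate $z$ and $J \subseteq E$ with $\widehat{J} \in \Sol(z)$. Put $P \coloneqq \{a \in T_y \mid z(a) = 2\} = T_y \setminus T_{y \vee z}$. By self-duality, $\overline{P} = \{a \in T_y \mid z(a) = 0\} = T_y \setminus T_{y \wedge z}$. So $P$, $\overline{P}$, and $T_y \cap T_z$ partition $T_y$, and each of them is a union of cells. Take any $X \in \Sol(y)$. Since $\overline{X} \in \Sol(y)$, Theorem~\ref{theorem:structure} gives
\begin{equation*}
(X \cap P) \cup (\overline{X} \cap \overline{P}) \cup (\widehat{J} \cap T_y) \in \Sol(y).
\end{equation*}
This set is invariant under $a \mapsto \overline{a}$.
\end{proof}

In the \emph{parity base problem}, the ground set of a matroid is divided into pairs, and we ask for a base that is a union of pairs. For a matroid represented by a matrix, it can be solved with polynomially many field operations~\cite{GabowS86,Lovasz81}.

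\begin{theorem} \label{theorem:graph}
In each of the following cases, we can find a non-uniformly stable set in $G$, or conclude that there is none, in polynomial time.
\begin{description}
\item[(i)]
The graph $(V,E_2)$ is bipartite.
\item[(ii)]
Every $f_v$ has the form \eqref{eq:matroid}, and the matroids are given by matrices over a common field. Here a field operation counts as one step.
\end{description}
\end{theorem}
\begin{proof}
If there is no certificate, then there is no solution by Lemma~\ref{lemma:double}. Otherwise, add the conditions $x_{a,1} \leftrightarrow \neg x_{\overline{a},2}$ for all $a \in \widehat{E}$ to the formula $\Phi$ of Lemma~\ref{lemma:formula}. The result is a 2-SAT instance whose solutions are the self-dual certificates. If it is unsatisfiable, then again there is no solution. Otherwise, take one self-dual certificate $y$, and compute $X \in \Sol(y)$ by Algorithm~\ref{alg:main} with $z_0 = y$. By Lemmas~\ref{lemma:double} and \ref{lemma:symmetric}, it suffices to search for $I \subseteq E$ with $\widehat{I} \in \Sol(y)$.

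Put $A_v \coloneqq \{e \in E(v) \mid y(e,v) \le 1\}$, and define $F \subseteq E_1$ by $\widehat{F} = T_y \cap \widehat{E}_1$. By \eqref{eq:mirror}, $\widehat{I} \in \Sol(y)$ if and only if $I \cap E_1 = F$ and $I(v) \in \C_{f_v}(A_v)$ for all $v$. Thus we need a set $Y \subseteq E_2$ such that
\begin{equation} \label{eq:parity}
Y(v) \in \G_v \coloneqq \{W \subseteq E_2(v) \mid W \cup F(v) \in \C_{f_v}(A_v)\} \qquad \text{for all } v \in V.
\end{equation}
The family $\G_v$ contains $\{e \in E_2 \mid (e,v) \in X\}$ and inherits the exchange property from $\C_{f_v}(A_v)$. So it is a given g-matroid.

In case (i), take the direct sum of the g-matroids $\G_v$ over each of the two color classes of $(V,E_2)$. Then \eqref{eq:parity} asks for a common member of two g-matroids on $E_2$, and Lemma~\ref{lemma:pair} applies.

In case (ii), let $\M_v$ be the matroid at $v$, and let $N_s$ be the union of the $s$ best indifference classes in $A_v$. The members of $\C_{f_v}(A_v)$ are the maximum-weight bases of $\M_v|A_v$, that is, the bases of the direct sum of the minors $(\M_v|N_s)/N_{s-1}$. Contract $F(v)$ in this direct sum, delete the other elements of $E_1$, and add the elements of $E_2(v) \setminus A_v$ as loops. Since $\G_v \neq \emptyset$, the resulting matroid has base family $\G_v$. A matrix for it is obtained by Gaussian elimination. Now \eqref{eq:parity} is the parity base problem for the direct sum of these matroids on $\widehat{E}_2$, with pairs $\{a,\overline{a}\}$.
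\end{proof}

\section{Hardness}

Weights cannot be added to Theorem~\ref{theorem:graph} unless $\mathrm{P} = \mathrm{NP}$, since the weighted stable roommates problem is NP-hard~\cite{Feder92}. We finally show that two other restrictions in our results are needed. We use two known facts. Satisfiability is NP-complete for CNF formulas in which every clause has only positive or only negative literals~\cite{GareyJ79}. The parity base problem requires exponentially many calls to an independence oracle~\cite{JensenK82,Lovasz81}. For a related hardness result on optimization with choice functions that violate the law of aggregate demand, see En and Faenza~\cite{EnF25}.

\begin{theorem} \label{theorem:hard}
The following hold for deciding whether a non-uniformly stable set exists.
\begin{description}
\item[(i)]
For two polynomial-time computable functions $f_D,f_H$ that are only required to satisfy {\rm (O1)}, the problem is NP-hard, both when $E_1 = E$ and when $E_2 = E$.
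\item[(ii)]
In general graphs with $E_2 = E$ and functions of the form \eqref{eq:matroid}, every deterministic algorithm needs exponentially many oracle calls.
\end{description}
\end{theorem}
\begin{proof}
{\bf (i)}
Take a formula of the above kind. For each literal $\ell$, create a vertex $v_\ell$. For each variable $x$, join $v_x$ and $v_{\neg x}$ by two parallel edges $a_x$ and $a_{\neg x}$. For each clause $c$, create a vertex $c$, join it to $v_\ell$ by an edge $e_{\ell,c}$ for each literal $\ell$ of $c$, and join it to two new leaves by edges $p_c$ and $q_c$. This graph is bipartite, so by Lemma~\ref{lemma:sum} it suffices to define functions satisfying (O1) at its vertices.

A leaf has the function $|Y|$. A clause $c$ has the function \eqref{eq:matroid} for the uniform matroid of rank one, where the edges $e_{\ell,c}$ are strictly ordered and are followed by the tie $p_c \sim q_c$. A vertex $v_\ell$ of degree $d$ has the function
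\begin{equation*}
f(Y) \coloneqq
\begin{cases}
|Y| & \text{if } a \notin Y,\\
2d+1-|Y| & \text{if } a \in Y,
\end{cases}
\qquad \text{where } a \coloneqq a_{\neg \ell}.
\end{equation*}
To verify (O1) for $f$, let $e \in X \setminus Y$. If $a \notin Y$, then $f(Y+e) > f(Y)$. If $a \in X \cap Y$, then $f(X-e) > f(X)$. If $a \in Y \setminus X$, then $f(X-e+a) > f(X)$.

Given a satisfying assignment, let $I$ consist of the edges $a_\ell$ with $\ell$ true and, for each clause $c$, its best edge $e_{\ell,c}$ with $\ell$ true. This set is individually rational. If $\ell$ is false, then $I(v_\ell) = \{a_{\neg \ell}\}$ is the unique maximizer at $v_\ell$, so no edge weakly blocks $I$ at $v_\ell$. Every edge outside $I$ is either incident to such a vertex, or ranked by a clause strictly below the edge of that clause in $I$. Hence $I$ is non-uniformly stable.

Conversely, let $I$ be non-uniformly stable. By individual rationality, $a_{\neg \ell} \in I$ implies $I(v_\ell) = \{a_{\neg \ell}\}$. If neither $a_x$ nor $a_{\neg x}$ were in $I$, then $a_x$ would strongly block $I$ at both ends. So exactly one of them is in $I$, and we declare $\ell$ true if $a_\ell \in I$. If $I$ contained no edge $e_{\ell,c}$ at a clause $c$, then one of $p_c,q_c$ would weakly block $I$ at $c$ and strongly block $I$ at its leaf. Hence some $e_{\ell,c}$ is in $I$. Then $a_{\neg \ell} \notin I$, so $\ell$ is true and $c$ is satisfied. Neither direction depends on the partition of $E$.

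{\bf (ii)}
Take an instance $\M$ of the parity base problem. We may assume that $\M$ has no loops, since we can delete the pairs containing a loop and reject if the rank drops. Create a vertex $o$ with matroid $\M$. For each pair $\{a,a'\}$, create two vertices $u,u'$ with uniform matroids of rank one, and three edges $a = ou$, $a' = ou'$, and $uu'$. Let every vertex be indifferent among all its edges.

If $I$ is individually rational, then every edge $e \notin I$ weakly blocks $I$ at both ends, and it strongly blocks $I$ at an end $v$ exactly when $I(v)+e$ is independent. So $I$ is non-uniformly stable if and only if $I(v)$ is a base at every vertex $v$. In each triangle, the conditions at $u$ and $u'$ say that $I$ contains either only $uu'$, or only $a$ and $a'$. Thus a non-uniformly stable set exists if and only if $\M$ has a parity base.
\end{proof}

\end{document}
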